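\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\eo}{\epsilon_0}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Small local minimizers of anisotropic surface energies]{Small Local Minimizers of Anisotropic Surface Energies:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Rosa and Neumayer that local minimizers of an anisotropic surface energy with small prescribed volume on a closed manifold are geodesically convex and quantitatively close to tangent Wulff shapes. The proof needs no a priori energy bound and improves the rates.
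\end{abstract}
\maketitle

\section{Introduction}

A small drop or crystal sees a nearly flat and nearly homogeneous medium. One therefore expects its equilibrium shape to be close to a ball or, if the surface tension depends on the direction, to a Wulff shape.

For global minimizers this is well understood. See \cite{MJ00, Nar09} for isoperimetric regions in Riemannian manifolds, and the work of Figalli and Maggi \cite{FM11} and of Maggi and Mihaila \cite{MM16} for quantitative results on crystals and droplets. In these problems one can begin by comparing the energy of the minimizer with that of the model shape.

For local minimizers the model shape is not an admissible competitor at the outset. One way around this is the study of sets with almost constant mean curvature \cite{CM17, DMMN18}; see \cite{San26} for recent progress. On closed manifolds, De Rosa and Neumayer \cite{DRN25} described all local minimizers of small volume that obey a scale-invariant energy bound. We know of no other proof of their theorem, and the purpose of this paper is to give a simpler one.

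Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$ and let $\alpha\in(0,1)$. A \emph{$C^{2,\alpha}$ elliptic integrand} is a function $F:TM\to\R$, positive and $C^{2,\alpha}$ off the zero section, such that each $F(x,\cdot)$ is convex and positively one-homogeneous with uniformly convex square. It need not be even. The energy of a set of finite perimeter is
\[
\F(\Om)=\int_{\pa^*\Om}F(x,\nu_\Om)\,d\Hi^{n-1}.
\]
Write $U(A,t)=\{x:\dist(x,A)<t\}$. A set $\Om$ of volume $v>0$ is a \emph{volume-constrained $\eo$-local minimizer} if
\[
\F(\Om)\le\F(G)\qquad\text{whenever}\qquad |G|=v\quad\text{and}\quad G\Delta\Om\subset U(\pa\Om,\eo v^{1/n}).
\]
The \emph{tangent Wulff shape} $K_x\subset T_xM$ is the dilate of unit volume of
\[
\hat K_x=\{y\in T_xM: g(y,\nu)<F(x,\nu)\text{ for all }\nu\neq0\}.
\]

\begin{theorem}\label{thm: main}
Let $(M,g)$ and $F$ be as above and let $\eo>0$. There are $v_0\in(0,|M|)$ and $C>0$, depending only on $g$, $F$ and $\eo$, with the following property. Every volume-constrained $\eo$-local minimizer $\Om$ of volume $v\le v_0$ is a geodesically convex $C^{2,\alpha}$ domain, and for some $x_0\in M$,
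\begin{equation}\label{eqn: main}
\frac{d_H\big(\pa\Om,\exp_{x_0}(v^{1/n}\pa K_{x_0})\big)}{v^{1/n}}<Cv^{1/n}
\qquad\text{and}\qquad
\frac{\big|\Om\Delta\exp_{x_0}(v^{1/n}K_{x_0})\big|}{v}<Cv^{1/n}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm: main} contains \cite[Theorem 1.1]{DRN25}. There the right-hand sides in \eqref{eqn: main} are $Cv^{1/(2n^2)}$ and $Cv^{1/(2n)}$, it is assumed that $\F(\Om)\le\kappa v^{(n-1)/n}$, and the constants depend on $\kappa$. Whether this assumption can be dropped is asked in \cite[Remark 1.3]{DRN25}.
\end{remark}

\begin{remark}
Apart from textbook facts on sets of finite perimeter and linear elliptic equations, we quote only the classical regularity theory of almost minimizers (Section~\ref{ssec: reg}), which \cite{DRN25} also uses. We do not need the two other major inputs of that paper, the Alexandrov theorem for sets of finite perimeter \cite{DRKS20} and the quantitative Wulff inequality \cite{FMP10}.
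\end{remark}

We keep the general plan of \cite{DRN25}: bound the diameter, identify the blow-up, and then find a rate. The savings come from how each step is done.

In \cite{DRN25} the diameter bound rests on a partition of $M$ adapted to $\Om$, a concavity lemma and a differential inequality. It confines $\Om$ to several balls, which are carried through the blow-up, and uniform almost minimality is deduced from it. We reverse the order. Sliding a ball shows at once that $\Om$ is uniformly almost minimizing at the scale of its \emph{inradius}, whatever that scale is (Lemma~\ref{lem: slide}). Restoring the volume with balls at interior and exterior points is an idea of Gonzalez, Massari and Tamanini \cite{GMT83}; see also \cite{APP22}. One more competitor shows that $\Om$ splits into separated pieces whose size is comparable to the inradius. There is only one piece, because the energy of a small piece is a strictly concave function of its volume under dilation. This dilation argument is applied to the blow-up limit in \cite[Section 5.2]{DRN25}. Using it on $M$ places $\Om$ in a single chart from the start (Section~\ref{sec: diam}).

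We choose that chart to preserve volume, so that no volume corrections arise in the blow-up (Section~\ref{sec: qual}). The limit is an almost minimizer, and so it is regular wherever a Wulff shape touches it from inside. Hence the short Heintze--Karcher argument for \emph{smooth} hypersurfaces, due to Montiel and Ros \cite{MR91} and in the anisotropic case to He, Li, Ma and Ge \cite{HLMG09}, applies unchanged. This way of avoiding singularities goes back to Gromov \cite[Appendix C]{Gro99}.

The rate comes from one integral identity (Section~\ref{sec: quant}), a form of the second Minkowski formula; compare \cite{HL08}, and \cite{DRG19} for related estimates on nearly umbilical hypersurfaces. Finally, the comparison of Wulff shapes at nearby points, made through Finsler distances in \cite[Section 3]{DRN25}, reduces to a comparison of support functions.

\section{Preliminaries}

\subsection{Notation}
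From now on \emph{local minimizer} means volume-constrained $\eo$-local minimizer, and $r=v^{1/n}$. The letters $c,C$ denote positive constants depending only on $g,F,\eo$. We decrease $v_0$ whenever needed. In particular, geodesic balls $B_t(x)$ with $t\le Cr$ are nearly Euclidean.

\subsection{Sets of finite perimeter}
We refer to \cite{Mag12}. As in \cite{DRN25}, sets are normalized so that $\pa E$ is the support of the perimeter measure. We write $P(E;B)$ and $\F(E;B)$ for the perimeter and the energy in $B$. Passing to complements replaces $F(x,\nu)$ by the elliptic integrand $F(x,-\nu)$. By \cite[Theorem 16.3]{Mag12},
\begin{equation}\label{eqn: submod}
\F(A\cup D;B)+\F(A\cap D;B)\le\F(A;B)+\F(D;B).
\end{equation}

\begin{lemma}\label{lem: calib}
Let $A$ have locally finite perimeter, let $D$ be a smooth open set, and let $D\setminus A\Subset B$ with $B$ bounded and open. Let $X$ be a Lipschitz vector field on $\overline D$ such that $X(x)\cdot\nu\le F(x,\nu)$ for all $x$ and $\nu$, with equality when $x\in\pa D$ and $\nu=\nu_D(x)$. Then
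\[
\F(A\cup D;B)\le\F(A;B)+\int_{D\setminus A}\Div X.
\]
\end{lemma}
\begin{proof}
Since $1_D-1_{A\cap D}=1_{D\setminus A}$, the divergence theorem gives
\[
\F(D;B)-\F(A\cap D;B)\le\int_{B\cap\pa D}X\cdot\nu_D-\int_{B\cap\pa^*(A\cap D)}X\cdot\nu_{A\cap D}=\int_{D\setminus A}\Div X.
\]
Now use \eqref{eqn: submod}.
\end{proof}

\subsection{Integrands and charts}\label{ssec: charts}
Let $\Phi=\Phi(\nu)$ be a translation invariant elliptic integrand on $\R^n$, with energy $\F_\Phi$ and Wulff shape $W_\Phi=\{y: y\cdot\nu<\Phi(\nu)\text{ for all }\nu\ne0\}$. We have $D\Phi(\nu)\cdot\eta\le\Phi(\eta)$, with equality for $\eta=\nu$. The matrix $D^2\Phi(\nu)$ annihilates $\nu$ and is positive definite on $\nu^\perp$. The map $D\Phi:S^{n-1}\to\pa W_\Phi$ inverts the Gauss map, so $\pa W_\Phi$ is $C^2$ with second fundamental form $(D^2\Phi|_{\nu^\perp})^{-1}>0$.

Given $p\in M$, identify $T_pM$ isometrically with $\R^n$, and let $J$ be the volume density in normal coordinates. The map $\chi(x)=\big(\int_0^{x_1}J(t,x_2,\dots,x_n)\,dt,\,x_2,\dots,x_n\big)$ has Jacobian $J$. Thus $\psi=\exp_p\circ\chi^{-1}$ is a \emph{volume-preserving chart} at $p$, with $d\psi_0=I$. It is defined on a ball of fixed radius, and its derivatives are bounded uniformly in $p$. By the area formula,
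\begin{equation}\label{eqn: pull}
\F(\psi(E))=\int_{\pa^*E}F^\psi(x,\nu_E)\,d\Hi^{n-1},\qquad F^\psi(x,\nu):=F\big(\psi(x),(d\psi_x)^{-T}\nu\big).
\end{equation}
The integrands $F^\psi$ are uniformly elliptic and uniformly bounded in $C^{2,\alpha}$ for $|\nu|=1$.

\subsection{Classical regularity theory}\label{ssec: reg}
A set $E$ is a \emph{$(\Lambda,s)$-minimizer} if $\F(E;B)\le\F(G;B)+\Lambda|E\Delta G|$ whenever $B$ is a ball of radius $s$ and $E\Delta G\Subset B$. On $M$ we consider only small $s$.

\begin{theorem}\label{thm: reg}
\emph{(i)} If $E$ is a $(\Lambda,s)$-minimizer, $x\in\pa E$ and $t\le s$, then
\[
|E\cap B_t(x)|\ge c_0t^n,\qquad|B_t(x)\setminus E|\ge c_0t^n,\qquad P(E;B_t(x))\ge c_0t^{n-1},
\]
where $c_0>0$ depends only on $g$, $F$ and an upper bound for $\Lambda s$. Moreover $\Hi^{n-1}(\pa E\setminus\pa^*E)=0$, and $E$ has an open representative with boundary $\pa E$, which we always choose.

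\emph{(ii)} Let $F_k$ be elliptic integrands on balls exhausting $\R^n$, locally bounded in $C^{2,\alpha}$ and converging locally in $C^2$ to a translation invariant elliptic integrand $\Phi$. If $E_k$ is a $(\Lambda,s)$-minimizer for $F_k$, then a subsequence converges in $L^1_{\rm loc}$ to a $(\Lambda,s)$-minimizer $E$ for $\Phi$, and $\pa E_k\to\pa E$ locally in the Hausdorff sense.

\emph{(iii)} Along this subsequence, each point of $\pa^*E$ has a cylindrical neighborhood in which $E$ and, for large $k$, the sets $E_k$ are subgraphs of functions uniformly bounded in $C^{1,\beta}$, for some $\beta>0$.
\end{theorem}

For (i) and (ii) see \cite[Chapter 21]{Mag12} and \cite[Sections 2.5--2.6]{DPM15}. Part (iii) is the sequential form of the $\epsilon$-regularity theorem \cite{Bom82, SS82, DS02}; see also \cite{Fig17}. By Almgren's volume-fixing variations \cite[Example 21.3]{Mag12}, which act only near the boundary, a local minimizer is a $(\Lambda,s)$-minimizer with constants depending on the set. In particular it is open, and its boundary points are limits of exterior points.

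A local minimizer $E\subset\R^n$ has a Lagrange multiplier $\lambda$: along every smooth vector field, the first variation of the energy is $\lambda$ times that of the volume. If $E$ is a $(\Lambda,s)$-minimizer, then $|\lambda|\le\Lambda$. Where $E$ is the subgraph of $u\in C^{1,\beta}$, we have in the weak sense
\begin{equation}\label{eqn: EL weak}
-\Div\big(f_\zeta(x',u,\nabla u)\big)+f_{x_n}(x',u,\nabla u)=\lambda,\qquad f(x,\zeta):=F\big(x,(-\zeta,1)\big).
\end{equation}
Difference quotients and Schauder estimates \cite{GT01} turn a $C^{1,\beta}$ bound on $u$ into an interior $C^{2,\alpha}$ bound. The equation then reads
\begin{equation}\label{eqn: EL}
\tr S+\sum_i\pa_{x_i}\pa_{\nu_i}F(x,\nu_E)=\lambda,\qquad S:=D^2_\nu F(x,\nu_E)\,D\nu_E .
\end{equation}
The endomorphism $S$ of the tangent space is self-adjoint for the inner product defined by $(D^2_\nu F)^{-1}$.

\subsection{Restoring the volume}
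Let $\Om\subset M$ be a local minimizer of volume $v\le v_0$. Let $\rho$ be the largest number for which there are balls
\[
B_\rho(p)\subset\Om\qquad\text{and}\qquad B_\rho(q)\subset M\setminus\Om
\]
in the same component of $M$. Then $0<\rho\le Cr$.

\begin{lemma}\label{lem: slide}
$\Om$ is a $(C/\rho,c\rho)$-minimizer.
\end{lemma}
\begin{proof}
Take $s=c\rho$ with $2s\le\min\{\rho,\eo r\}$, and let $G\Delta\Om\Subset B_{s/2}(x)$. We may assume that $B_{s/2}(x)$ meets $\pa\Om$, since otherwise $\Om$ has no energy there. This ball is then disjoint from $B_s(p)$ and $B_s(q)$. Also $|G\Delta\Om|\le|B_{s/2}(x)|<|B_s(y)|$ for every $y\in M$.

Suppose $|G|\le v$. As $y$ moves from $p$ to $q$, the volume $|G\cup B_s(y)|$ moves continuously from $|G|\le v$ to $|G|+|B_s(q)|>v$. So $|G\cup D|=v$ for some $D=B_s(y)$. The ball $D$ meets $\Om$, for otherwise $|G\cup D|\ge|G\cap\Om|+|D|>v$. Hence $D\setminus\Om\subset U(\pa\Om,2s)$, and $G\cup D$ is an admissible competitor. With $d=\dist(y,\cdot)$, the field $X=(d/s)\,D_\nu F(\cdot,\nabla d)$ satisfies the hypotheses of Lemma~\ref{lem: calib}, and $|\Div X|\le C/s$. Therefore
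\[
\F(\Om)\le\F(G\cup D)\le\F(G)+\frac Cs\,(v-|G|)\le\F(G)+\frac Cs\,|G\Delta\Om|.
\]
If $|G|>v$, apply the same argument to the complements, exchanging $p$ and $q$.
\end{proof}

\section{The diameter bound}\label{sec: diam}

This section shows that $\rho$ is comparable to $r$ and that $\Om$ fits in a single ball of this size.

\begin{theorem}\label{thm: diam}
A local minimizer $\Om$ of volume $v\le v_0$ is a $(C/r,cr)$-minimizer, and there is $p\in M$ with $B_{cr}(p)\subset\Om\subset B_{Cr}(p)$.
\end{theorem}

\subsection{Two small pieces are unstable}
A \emph{piece} of an open set $\Om$ is a nonempty subset $\Om'$ such that $\Om'$ and $\Om\setminus\Om'$ have disjoint closures.

\begin{lemma}\label{lem: pieces}
There is $\delta=\delta(g,F)>0$ such that no local minimizer in $M$ has two disjoint pieces of diameter less than $\delta$. A bounded local minimizer of $\F_\Phi$ in $\R^n$ does not have two disjoint pieces of any size.
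\end{lemma}
\begin{proof}
Suppose $\Om_1,\Om_2$ are such pieces. Write $\Om_i=\psi_i(E_i)$ in a volume-preserving chart at a point of $\Om_i$. The set $\Om_i(t)=\psi_i(t^{1/n}E_i)$ has volume $t|\Om_i|$ and energy
\[
e_i(t)=t^{(n-1)/n}h_i(t),\qquad h_i(t)=\int_{\pa^*E_i}F^{\psi_i}(t^{1/n}x,\nu_{E_i})\,d\Hi^{n-1}.
\]
Since $|h_i'(1)|+|h_i''(1)|\le C\delta\,h_i(1)$, we have $e_i''(1)<0$ if $\delta$ is small. In the Euclidean case $h_i$ is constant, and no smallness is needed. For $\sigma$ near $0$, replacing $\Om_1$ by $\Om_1(1+\sigma/|\Om_1|)$ and $\Om_2$ by $\Om_2(1-\sigma/|\Om_2|)$ gives an admissible competitor. Its energy has negative second derivative at $\sigma=0$, which contradicts minimality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: diam}}
Rescale the metric so that $\rho=1$, and continue to write $r=|\Om|^{1/n}$. By Lemma~\ref{lem: slide} and Theorem~\ref{thm: reg}(i),
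\begin{equation}\label{eqn: density}
|\Om\cap B_{1/2}(x)|\ge c_1\quad\text{for }x\in\overline\Om,\qquad P(\Om;B_{1/2}(x))\ge c_1\quad\text{for }x\in\pa\Om.
\end{equation}

\emph{Step 1: Every point of $\Om$ is within distance $1$ of $\pa\Om$.} By \eqref{eqn: density}, a maximal $1$-separated subset of $\Om$ has at most $C|\Om|$ points, so $|U(\Om,2)|\le C|\Om|$. For small $v_0$, each component of $M$ therefore contains a ball of radius $2$ that misses $\Om$. By the definition of $\rho$, the set $\Om$ contains no ball of radius greater than $1$.

\smallskip
\emph{Step 2: Volume growth.} Fix $x\in\pa\Om$, and put $B_t=B_t(x)$, $m(t)=|\Om\cap B_t|$ and $\theta=(n-1)/n$. We claim that
\begin{equation}\label{eqn: growth}
m(R)\le C\,P(\Om;B_{2R})\le C\,m(3R)^\theta\qquad\text{if }2\le R\le\eo r/3.
\end{equation}
Take a maximal $1$-separated subset of $\pa\Om\cap B_{R+1}$. By \eqref{eqn: density} it has at most $CP(\Om;B_{2R})$ points, and by Step 1 the balls of radius $2$ about these points cover $\Om\cap B_R$. This is the first inequality. For the second, use the coarea formula and $m(3R)\le CR^n$ to find $t\in(2R,3R)$ with
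\[
\Hi^{n-1}(\overline\Om\cap\pa B_t)\le m(3R)/R\le C\,m(3R)^\theta.
\]
Replace $\Om\cap B_t$ by the ball of the same volume centered at $x$. This competitor is admissible, so
\[
\F(\Om;B_t)\le C\,\Hi^{n-1}(\overline\Om\cap\pa B_t)+C\,m(t)^\theta\le C\,m(3R)^\theta,
\]
which proves \eqref{eqn: growth}. Fix $j=j(n)$ with $n\theta^j\le1/2$. Applying \eqref{eqn: growth} $j$ times gives
\begin{equation}\label{eqn: sublinear}
m(R)\le C\,m(3^jR)^{\theta^j}\le C_1R^{1/2}\qquad\text{if }2\le R\le3^{-j}\eo r.
\end{equation}

\emph{Step 3: Separation.} There is an integer $R\le C$ with $m(R)<c_1R$. Indeed, fix an integer $R_1\ge2$ with $C_1R_1^{1/2}<c_1R_1$. If $R_1\le3^{-j}\eo r$, take $R=R_1$ and use \eqref{eqn: sublinear}. Otherwise $|\Om|=r^n\le(3^jR_1/\eo)^n$, and we take the least integer $R>|\Om|/c_1$.

If each of the spheres $\pa B_1,\dots,\pa B_{R-1}$ met $\overline\Om$, then $B_R$ would contain $R$ disjoint balls of radius $1/2$ centered in $\overline\Om$, counting the one at $x$. By \eqref{eqn: density} this would give $m(R)\ge c_1R$. So every $x\in\pa\Om$ is the center of a ball $B^x$ of radius at most $C$ with $\pa B^x\cap\overline\Om=\emptyset$.

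\smallskip
\emph{Step 4: Conclusion.} In the original metric these balls have radius at most $C\rho\le Cr$. Fix $x\in\pa\Om$. If there were a point $x'\in\pa\Om\setminus B^x$, the pieces $\Om\cap B^x$ and $(\Om\cap B^{x'})\setminus B^x$ would contradict Lemma~\ref{lem: pieces}. So $\Om\setminus B^x$ has empty boundary and small volume, and hence is empty. Thus $B_\rho(p)\subset\Om\subset B_{C\rho}(p)$, which forces $\rho\ge cr$. Lemma~\ref{lem: slide} completes the proof. \qed

\section{Qualitative convergence to a Wulff shape}\label{sec: qual}

Let $\Om_k$ be local minimizers of volumes $r_k^n\to0$. Let $\psi_k$ be a volume-preserving chart at the point given by Theorem~\ref{thm: diam}, and set
\[
E_k=r_k^{-1}\psi_k^{-1}(\Om_k),\qquad F_k(x,\nu)=F^{\psi_k}(r_kx,\nu).
\]
For large $k$, the set $E_k$ is a $(C,c)$-minimizer and a volume-constrained $(\eo/2)$-local minimizer of the energy $\F_k$ with integrand $F_k$. Moreover,
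\begin{equation}\label{eqn: setup}
|E_k|=1,\qquad B_c(0)\subset E_k\subset B_C(0),\qquad|D_xF_k|+|D_xD_\nu F_k|\le Cr_k\quad\text{for }|\nu|=1.
\end{equation}
Along a subsequence, $F_k$ converges locally in $C^2$ to a translation invariant elliptic integrand $\Phi$.

\begin{theorem}\label{thm: qual}
Along a further subsequence, the sets $E_k$ are $C^{2,\alpha}$ domains and $\pa E_k\to\pa E_\infty$ in $C^2$, where $E_\infty$ is a translate of a dilate of $W_\Phi$.
\end{theorem}

\subsection{Touching points are regular}
The next lemma is a known kind of strong maximum principle; see \cite{SW89} and \cite[Section 2.7]{DPM15}, and \cite{Yan26} for a stronger half-space theorem for smooth even integrands. We include a proof by Hopf's barrier.

\begin{lemma}\label{lem: touch}
Let $E$ be a $(\Lambda,s)$-minimizer of $\F_\Phi$. If $x\in\pa E$ lies on the boundary of a $C^1$ domain contained in $E$, then $x\in\pa^*E$.
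\end{lemma}
\begin{proof}
Let $H=\{x_n<0\}$. Call $A$ \emph{outward minimizing} if $\F_\Phi(A;B)\le\F_\Phi(A';B)$ whenever $B$ is a ball, $A\subset A'$ and $A'\setminus A\Subset B$.

\smallskip
\emph{Step 1: If $A\supset H$ is outward minimizing and contains a ball $B_{2a}(z)$ with $z\in\pa H$, then $A$ contains almost all of a neighborhood of $0$.} Fix $R>|z|$ and put
\[
w(x')=\eta\big(e^{-\ell|x'-z|^2}-e^{-\ell R^2}\big),\qquad D=\{x_n<w(x')\},\qquad X=D\Phi(-\nabla w,1).
\]
If $|\nabla w|\le1$, ellipticity gives
\[
\Div X=-\sum_{i,j<n}\Phi_{ij}(-\nabla w,1)\,w_{ij}\le-\eta\,e^{-\ell|x'-z|^2}\big(c\,\ell^2|x'-z|^2-C\ell\big).
\]
Choose $\ell$ so large that this is negative for $|x'-z|\ge a$, and then $\eta\in(0,a)$ so small that $|\nabla w|\le1$. The set $D\setminus A$ lies in $\{a\le|x'-z|\le R,\ 0\le x_n\le\eta\}$, where $\Div X<0$. Lemma~\ref{lem: calib} and outward minimality force $|D\setminus A|=0$. Since $w(0)>0$, the claim follows.

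\smallskip
\emph{Step 2.} By Theorem~\ref{thm: reg}(ii), a sequence of blow-ups of $E$ at $x$ converges to an open set $G$ that minimizes $\F_\Phi$ under all compact perturbations. After a rotation, $H\subset G$ and $0\in\pa G$. By Theorem~\ref{thm: reg}(iii), it is enough to show that $G=H$ near $0$.

By Step 1, no point of $\pa H$ lies in $G$, so $\pa H\subset\pa G$. Hence $\Hi^{n-1}$-almost every $z\in\pa H$ belongs to $\pa^*G$. Near such a point $\pa G$ is a $C^1$ hypersurface containing $\pa H$, so $G=H$ there. Setting $G'=G\setminus\overline H$, we deduce that $\F_\Phi(G;B)=\F_\Phi(H;B)+\F_\Phi(G';B)$ for every ball $B$. If $G''\subset G'$ and $G'\setminus G''\Subset B$, then
\[
\F_\Phi(H;B)+\F_\Phi(G';B)\le\F_\Phi(H\cup G'';B)\le\F_\Phi(H;B)+\F_\Phi(G'';B).
\]
So $\R^n\setminus G'$ is outward minimizing for the integrand $\Phi(-\nu)$. It contains $H$ and a neighborhood of some $z\in\pa H$. By Step 1 again, $G'$ has measure zero near $0$, that is, $G=H$ near $0$.
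\end{proof}

\subsection{Local minimizers in Euclidean space}
We can now follow \cite{MR91, HLMG09}.

\begin{proposition}\label{prop: rigid}
A bounded local minimizer $E$ of $\F_\Phi$ is a translate of a dilate of $W=W_\Phi$.
\end{proposition}
\begin{proof}
The first variation along dilations gives $(n-1)\F_\Phi(E)=n\lambda|E|$. After rescaling we may assume $\F_\Phi(E)=n|E|$, so that $\lambda=n-1$. By Section~\ref{ssec: reg}, $\pa^*E$ is a $C^2$ hypersurface, relatively open in $\pa E$. On it the field $\xi=D\Phi(\nu_E)$ satisfies $D\xi=S$ and $\tr S=n-1$. Consider the relatively closed set
\[
\Gamma=\{(x,t)\in\pa^*E\times(0,\infty):x-t\xi(x)+tW\subset E\}.
\]
Given $y\in E$, take the largest $t$ with $y+tW\subset E$. This Wulff shape touches $\pa E$ at some $x$, which lies in $\pa^*E$ by Lemma~\ref{lem: touch}. The normals agree at $x$, so $y=x-t\xi(x)$. Thus $(x,t)\mapsto x-t\xi(x)$ maps $\Gamma$ onto $E$. Its Jacobian is $\Phi(\nu_E)|\det(I-tS)|$.

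For $(x,t)\in\Gamma$, comparing second fundamental forms at $x$ shows that the eigenvalues of $I-tS$ are nonnegative. Their mean is $1-t$, so $t\le1$ and $0\le\det(I-tS)\le(1-t)^{n-1}$. By the area formula,
\[
|E|\le\int_\Gamma\Phi(\nu_E)\det(I-tS)\le\int_{\pa^*E}\Phi(\nu_E)\int_0^1(1-t)^{n-1}\,dt=\frac{\F_\Phi(E)}n=|E|.
\]
Equality holds throughout. Hence $S=I$, and $\Gamma$ is dense in $\pa^*E\times(0,1]$ and therefore equal to it.

Consequently $x-\xi(x)$ is locally constant on $\pa^*E$. If $y$ is one of its values, then $y+W\subset E$, and the closed set $\pa E\cap(y+\pa W)$ is nonempty. Any point $x$ of this set lies in $\pa^*E$ by Lemma~\ref{lem: touch} and satisfies $x-\xi(x)=y$. By local constancy, $\pa E$ and $y+\pa W$ coincide near $x$. As $\pa W$ is connected, they coincide near every point of $y+\pa W$. So $y+W$ is a piece of $E$, and $E=y+W$ by Lemma~\ref{lem: pieces}.
\end{proof}

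\subsection{Proof of Theorem~\ref{thm: qual}}
By Theorem~\ref{thm: reg}(ii) and \eqref{eqn: setup}, along a subsequence $E_k\to E_\infty$ in $L^1$ and $\pa E_k\to\pa E_\infty$ in the Hausdorff distance, where $E_\infty$ is bounded and has volume $1$. Hence, for large $k$,
\[
E_k\Delta E_\infty\subset U(\pa E_\infty,\eo/4)\subset U(\pa E_k,\eo/2).
\]
So any $G$ with $|G|=1$ and $G\Delta E_\infty\subset U(\pa E_\infty,\eo/4)$ is admissible for $E_k$, and lower semicontinuity gives
\[
\F_\Phi(E_\infty)\le\liminf\F_k(E_k)\le\lim\F_k(G)=\F_\Phi(G).
\]
Proposition~\ref{prop: rigid} now identifies $E_\infty$. In particular $\pa E_\infty=\pa^*E_\infty$. By Theorem~\ref{thm: reg}(iii) and the Schauder estimates for \eqref{eqn: EL weak}, the boundaries $\pa E_k$ are covered by finitely many fixed cylinders in which they are graphs bounded in $C^{2,\alpha}$. They therefore converge in $C^2$. \qed

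\section{Quantitative closeness and convexity}\label{sec: quant}

We stay with the subsequence of Theorem~\ref{thm: qual}, take $k$ large, and write $r=r_k$ and $\Sigma=\pa E_k$. In this section constants may depend on the sequence, but not on $k$. By the $C^2$ convergence, $E_k$ is convex, the principal curvatures of $\Sigma$ lie in $[c,C]$, and the Poincar\'e inequality holds on $\Sigma$ with a uniform constant. Let $W_k$ be the Wulff shape of $F_k(0,\cdot)$.

\begin{proposition}\label{prop: rate}
There are $y_k\in E_k$ and $a_k\in[c,C]$ such that
\[
y_k+(1-Cr)a_kW_k\subset E_k\subset y_k+(1+Cr)a_kW_k.
\]
\end{proposition}
\begin{proof}
Let $\lambda_k$ be the Lagrange multiplier of $E_k$ and put $a_k=(n-1)/\lambda_k$. On $\Sigma$, with outer normal $\nu$, define
\[
V(x)=x-y_k-a_kD_\nu F_k(x,\nu(x)),
\]
where $y_k$ is chosen so that $\int_\Sigma V=0$. Write $E_\infty=y_\infty+a_\infty W_\Phi$. The $C^2$ convergence and \eqref{eqn: EL} give $a_k\to a_\infty$ and $y_k\to y_\infty$. In particular $y_k\in E_k$, and the boundary of $Z_k=y_k+a_kW_k$ converges to $\pa E_\infty$ in $C^1$.

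\smallskip
\emph{Step 1: $\|V\|_{L^2(\Sigma)}\le Cr$.} For tangent vectors $\tau$, split $DV\tau=T\tau+(b\cdot\tau)\nu$ into tangential and normal parts. By \eqref{eqn: setup} and \eqref{eqn: EL}, we have $DV=I-a_kS+O(r)$ and $\tr(I-a_kS)=O(r)$. The endomorphism $I-a_kS$ is self-adjoint for an inner product uniformly equivalent to the Euclidean one. Hence
\begin{equation}\label{eqn: pointwise}
|b|+|\tr T|\le Cr,\qquad|DV|^2\le C\tr(T^2)+Cr^2.
\end{equation}
For small $t$, the map $x\mapsto x+tV(x)$ sends $\Sigma$ to the boundary of a $C^1$ domain $E^t$. Its outer normal times its Jacobian is
\[
N_t=\det(I+tT)\big(\nu-t(I+tT^*)^{-1}b\big)=\nu+tN_1+t^2N_2+O(t^3),
\]
where $N_1=(\tr T)\nu-b$ and $2N_2=\big((\tr T)^2-\tr(T^2)\big)\nu+O(|T||b|)$. The divergence theorem and the first variation of volume give
\[
n|E^t|=\int_\Sigma(x+tV)\cdot N_t,\qquad\frac d{dt}|E^t|=\int_\Sigma V\cdot N_t.
\]
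Computing the coefficient of $t^2$ in $|E^t|$ from each formula, we obtain the Minkowski identity
\[
2\int_\Sigma x\cdot N_2=(n-2)\int_\Sigma V\cdot N_1.
\]
By \eqref{eqn: setup} and convexity, $x\cdot\nu\ge c$. Combining this with \eqref{eqn: pointwise}, the identity, and the Poincar\'e inequality,
\[
\|DV\|_{L^2}^2\le C\int_\Sigma(x\cdot\nu)\tr(T^2)+Cr^2\le Cr\int_\Sigma\big(|V|+|DV|\big)+Cr^2\le Cr\|DV\|_{L^2}+Cr^2.
\]
Thus $\|V\|_{L^2}\le C\|DV\|_{L^2}\le Cr$.

\smallskip
\emph{Step 2: A uniform bound.} The point $y_k+a_kD_\nu F_k(0,\nu(x))$ lies on $\pa Z_k$, so $\dist(x,\pa Z_k)\le|V(x)|+Cr$ on $\Sigma$. Cover $\pa E_\infty$ by finitely many cylinders such that, in fixed larger cylinders, $E_k$ and $Z_k$ are subgraphs of uniformly Lipschitz functions $u$ and $\bar u$. By Step 1, $\|u-\bar u\|_{L^2}\le Cr$ on a disk of intermediate size. The function $u$ solves \eqref{eqn: EL weak} for $F_k$, and $\bar u$ solves it for $F_k(0,\cdot)$, with the same right-hand side $\lambda_k$. Subtracting and using \eqref{eqn: setup}, we find
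\[
\Div\big(Q\,\nabla(u-\bar u)\big)=\Div h_1+h_0,\qquad|h_0|+|h_1|\le Cr,
\]
with $Q$ bounded and uniformly elliptic. The local boundedness estimate \cite[Theorem 8.17]{GT01} gives
\[
\sup|u-\bar u|\le C\big(\|u-\bar u\|_{L^2}+\|h_0\|_{L^\infty}+\|h_1\|_{L^\infty}\big)\le Cr
\]
on the smaller disk. So $\Sigma\subset U(\pa Z_k,Cr)$. Since $E_k$ is bounded and contains $y_k$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
If the theorem were false, there would be local minimizers $\Om_k$ with volumes tending to $0$ such that $\Om_k$ violates the conclusion with $C=k$. So it suffices to prove the conclusion along the subsequence above, with a constant independent of $k$. Theorem~\ref{thm: qual} shows that $\Om_k$ is a $C^{2,\alpha}$ domain.

\smallskip
\emph{Step 1: The estimates.} Let $x_0=\psi_k(ry_k)$, and let $L:T_{x_0}M\to\R^n$ be the inverse of the differential of $\psi_k$ at $ry_k$. It preserves volume. By \eqref{eqn: pull}, $F_k(y_k,\nu)=F(x_0,L^T\nu)$, so $L\hat K_{x_0}$ is the Wulff shape of $F_k(y_k,\cdot)$. Since $F_k(y_k,\cdot)/F_k(0,\cdot)=1+O(r)$, this set lies between the dilates $(1\pm Cr)W_k$. By Proposition~\ref{prop: rate}, $L^{-1}(E_k-y_k)$ lies between $(1\pm Cr)a_k\hat K_{x_0}$. It has volume $1$, and so it lies between $(1\pm Cr)K_{x_0}$.

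By Taylor's formula, $r^{-1}\exp_{x_0}^{-1}(\psi_k(rx))=L^{-1}(x-y_k)+O(r)$ for bounded $x$. Hence the bounded open set $r^{-1}\exp_{x_0}^{-1}(\Om_k)$, which contains $0$, has its boundary within $Cr$ of $\pa K_{x_0}$. Therefore
\[
\exp_{x_0}\big((1-Cr)rK_{x_0}\big)\subset\Om_k\subset\exp_{x_0}\big((1+Cr)rK_{x_0}\big).
\]
The closed shell between the inner and the outer set has volume at most $Cr^{n+1}$. It is a union of radial segments of length at most $Cr^2$, each of which meets both $\pa\Om_k$ and $\exp_{x_0}(r\pa K_{x_0})$. This proves \eqref{eqn: main}.

\smallskip
\emph{Step 2: Convexity.} By Theorem~\ref{thm: diam}, two distinct points of $\Om_k$ are joined by a unique minimizing geodesic, of length at most $Cr$. In the rescaled chart it is a curve $\gamma$ in $B_C(0)$, and the geodesic equation gives $|\ddot\gamma|\le Cr|\dot\gamma|^2$. Let $\varphi(x)=\inf\{t>0:x\in tE_k\}$. Its level sets are dilates of $\Sigma$, so on $B_C(0)\setminus E_k$ we have $|\nabla\varphi|\le C$ and $D^2\varphi[e,e]\ge c|e|^2$ for $e\perp\nabla\varphi$. If $\gamma$ left $E_k$, then $\varphi\circ\gamma$ would have an interior maximum at a point outside $E_k$. There $\dot\gamma\perp\nabla\varphi$, and
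\[
0\ge(\varphi\circ\gamma)''=D^2\varphi[\dot\gamma,\dot\gamma]+\nabla\varphi\cdot\ddot\gamma\ge(c-Cr)|\dot\gamma|^2,
\]
which is impossible for large $k$. Hence $\Om_k$ is geodesically convex.
\end{proof}

\end{document}
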